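\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\underline{s}}
\newcommand{\ts}{t_{\s}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\Ek}{E_{\kappa}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\claim}[1]{\medskip\noindent\textsc{Claim #1. }}

\title{The Topology of the Set of Escaping Exponential Maps}
\author{Claude}
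\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the topology of the set of parameters $\kappa$ for which the singular value of $z\mapsto e^z+\kappa$ escapes: its parametrization by external address and potential is a homeomorphism with the straight brush model. Hence its connected components are the parameter rays, and no parameter ray accumulates on another. We also prove that a parameter ray lands whenever the entries $s_n$ of its address are not $O(n^2\log n)$.
\end{abstract}

\maketitle

\section{Introduction}

The behavior of the towers $a, a^a, a^{a^a},\dots$ has been studied since Euler. For complex $a=\exp(e^\kappa)$, an affine change of variable turns this sequence into the singular orbit of the map
\[ \Ek(z)=e^z+\kappa . \]
The towers therefore tend to infinity exactly when $\kappa$ belongs to the set
\[ \I=\{\kappa\in\C:\Ek^n(\kappa)\to\infty\} \]
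of \emph{escaping parameters}. F\"orster, Rempe and Schleicher \cite{FRS} proved that the path-connected components of $\I$ are curves to infinity: the \emph{parameter rays} $G_{\s}$, some of them with an endpoint. Their classification is a bijection $\G:X\to\I$, where $X$ is an explicit space of pairs $(\s,t)$ consisting of an integer sequence and a real number (see Section \ref{sec:prelim}). It leaves open how the curves fit together. We answer this question completely.

\begin{thm}\label{thm:main}
The map $\G:X\to\I$ is a homeomorphism for the straight brush topology on $X$, and it extends to a homeomorphism $X\cup\{\infty\}\to\I\cup\{\infty\}$. In particular, $\I$ is homeomorphic to the set of escaping points of $z\mapsto e^z-2$.
\end{thm}

This is a topological counterpart of the uniformization of the complement of the Mandelbrot set by Douady and Hubbard. The analogous statement fails in the dynamical plane. For a postsingularly finite exponential map, for instance, the escaping set is connected \cite{J} and some dynamic rays do not land \cite{R2}.

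\begin{cor}\label{cor:main}
\begin{enumerate}
\item[(a)] The connected components of $\I$ are the parameter rays, each with its escaping endpoint if it has one. Any two of them are separated by a relatively open and closed subset of $\I$.
\item[(b)] As $t$ decreases to the minimal potential, $G_{\s}(t)$ accumulates at no escaping parameter other than the endpoint of $G_{\s}$ itself.
\item[(c)] The set of escaping endpoints in $\I$ is totally separated, but its union with $\infty$ is connected.
\end{enumerate}
\end{cor}

Rempe and Schleicher \cite[Section 2]{RS2} left open whether one parameter ray can accumulate on another. For this reason they stated two versions of the exponential analog of the MLC conjecture: that all fibers are trivial, and that in addition all parameter rays land. By (b), the two versions are equivalent.

Beyond Theorem \ref{thm:main}, one would like $\G$ to extend continuously to all endpoints of the model, so that every parameter ray lands. We do not prove this. We do reduce it to addresses of polynomial growth.

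\begin{thm}\label{thm:landing}
Let $\s=s_0s_1\dots$ be the address of a parameter ray, and put $m_n=\max_{j<n}|s_j|$. Suppose that
\begin{equation}\label{eq:gap}
 \limsup_{n\to\infty}\frac{|s_n|-m_n}{n\log(2+|s_n|)}=\infty ;
\end{equation}
this holds whenever $s_n$ is not $O(n^2\log n)$. Then $\G$ extends continuously to the endpoint $(\s,\ts)$. In particular, $G_{\s}$ lands at a point of $\C$.
\end{thm}

Both proofs rest on one observation. Suppose that a wide half-strip to the left of $\Ek^k(\kappa)$ pulls back univalently along the singular orbit. Then the return map $\Ek^{k+1}$ is close to an exponential map $\zeta\mapsto\lambda e^\zeta$. The negative $\lambda$-axis consists of attracting and parabolic parameters, and it survives the perturbation as a barrier that parameter rays cannot cross.

\smallskip\noindent
\textsc{Historical remarks.}
Dynamic rays were classified in \cite{SZ}, and parameter rays were constructed in full generality in \cite{FS}. The model $X$ is due to Rempe \cite{R1}, following Aarts and Oversteegen \cite{AO}. The result closest to Theorem \ref{thm:main} is in \cite[Section 11]{R1}: $\G$ is a homeomorphism on certain large subsets, and $\I$ is an increasing union of Cantor bouquets. Combinatorial restrictions on rays with a common accumulation point appear in \cite{RS1}. Landing was known for periodic and preperiodic addresses (see \cite{S,LSV}), for the bounded ``regular'' addresses of Devaney, Goldberg and Hubbard (see \cite[Section 2]{FRS}), and for fast addresses \cite{FRS}. Benini \cite{B} proved rigidity results for non-recurrent parameters.

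The use of attracting and parabolic parameters as barriers goes back to \cite{BR}; compare \cite[Corollary 3.3]{FRS} and the separation lines of \cite{RS2}. The curvature estimate in Lemma \ref{lem:curv} is the variation number argument of \cite[Section 4]{FS}.

\section{Preliminaries}\label{sec:prelim}

We write $z_n=z_n(\kappa)=\Ek^n(\kappa)$ and $\rho_n=\max(\re z_n,0)$, and we let $\D(z,r)$ denote an open disk. The singular values of $\Ek^n$ are $z_0,\dots,z_{n-1}$. On a simply connected domain omitting these points, every branch of $\Ek^{-n}$ is defined and univalent. If $\psi$ is univalent on $\D(z,r)$ and omits $\kappa$, then Koebe's theorem gives
\begin{equation}\label{eq:koebe}
 \left|\psi'(z)/(\psi(z)-\kappa)\right|\le 4/r .
\end{equation}

We recall the model from \cite[Section 3]{R1}, indexing from $0$. An \emph{external address} is an integer sequence $\s=s_0s_1\dots$, and $\sigma$ is the shift. Set $F(t)=e^t-1$ and $\F(\s,t)=(\sigma\s,F(t)-2\pi|s_1|)$. Let $T_n=T_n(x)$ be the second coordinate of $\F^n(x)$, so that
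\begin{equation}\label{eq:model}
 T_{n+1}+2\pi|s_{n+1}|=F(T_n).
\end{equation}
Define
\[ Y_Q=\{x: T_n(x)\ge Q\text{ for all }n\ge0\},\qquad \Xb=Y_0,\qquad X=\{x\in\Xb:T_n(x)\to\infty\}. \]
These spaces carry the \emph{straight brush topology}, which is the product topology of $\Z^{\mathbb N_0}\times[0,\infty)$. The subsets of $\Xb$ given by $t+|s_0|\le\mathrm{const}$ are compact, and $\infty$ denotes the point that compactifies $\Xb$. By \cite[Section 9]{R1}, $X$ is homeomorphic to the escaping set of $E_{-2}$.

If $\s$ occurs in $\Xb$, then it does so for the potentials in an interval $[\ts,\infty)$. For $\ts\le t<t'$, the differences $\delta_n=T_n(\s,t')-T_n(\s,t)$ satisfy $\delta_{n+1}=e^{T_n(\s,t)}F(\delta_n)$. So they increase to $\infty$, and \eqref{eq:model} gives
\begin{equation}\label{eq:separate}
 1+T_n(\s,t)+2\pi|s_n|=o\bigl(T_n(\s,t')\bigr)\qquad(n\to\infty).
\end{equation}
In particular $(\s,t')\in X$. The address $\s$ is \emph{fast} if also $(\s,\ts)\in X$, and \emph{slow} otherwise.

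\begin{prop}[Dynamic rays {\cite[Section 4]{R1}}]\label{prop:dyn}
Let $K>2\pi+6$ and $Q(K)=\max\{\log(4(K+\pi+3)),\pi+2\}$. For $|\kappa|\le K$ there is an injective map $\g^\kappa:Y_{Q(K)}\to\C$, continuous in $(\kappa,x)$ and holomorphic in $\kappa$, such that $\Ek\circ\g^\kappa=\g^\kappa\circ\F$ and
\[ |\re\g^\kappa(\s,t)-t|\le2,\qquad|\im\g^\kappa(\s,t)-2\pi s_0|<\pi . \]
Pulling back along rays extends its restriction to $X\cap Y_{Q(K)}$ to an injective map from a subset of $X$ to the escaping set of $\Ek$, with the same functional equation. If $\g^\kappa(\s,t)$ is defined, then $\g^\kappa(\s,\cdot)$ is defined and continuous on $[t,\infty)$.
\end{prop}

\begin{prop}[Parameter rays]\label{prop:par}
\begin{enumerate}
\item[(a)] For each $x\in X$ there is exactly one $\kappa=\G(x)$ with $\g^\kappa(x)=\kappa$, and $\G:X\to\I$ is a bijection. If $x=(\s,t)$ with $t>\ts$, then $\G(x)$ is a simple zero of $\kappa\mapsto\g^\kappa(x)-\kappa$.
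\item[(b)] The map $G_{\s}=\G(\s,\cdot)$ is continuous, $|\im G_{\s}-2\pi s_0|<\pi$, and $G_{\s}(t)/t\to1$ as $t\to\infty$.
\item[(c)] For every $N$, each connected subset of
\[ \I_N=\{\kappa\in\I:\re z_j\ge\log^+|\kappa|+10\text{ for all }j\ge N\} \]
is contained in the image of a single $G_{\s}$.
\end{enumerate}
\end{prop}

Parts (a) and (b) are \cite[Theorem 3.7]{FS} and \cite[Corollaries 3.2 and 3.3]{FRS}. Part (c) is shown in the proof of \cite[Theorem 5.4]{FRS}. Those papers use another parametrization of the rays, but the change of potential does not depend on $\kappa$.

It follows that for $\kappa=\G(\s,t)$ we have
\begin{equation}\label{eq:tail}
 |\re z_n-T_n|\le2\quad\text{and}\quad|\im z_n-2\pi s_n|<\pi
\end{equation}
for all large $n$. If $t$ is large enough, depending on $\s$, then \eqref{eq:tail} holds for all $n$. We also need a standard estimate; compare \cite{BR}.

\begin{lem}\label{lem:left}
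If $\re z_n<-1-\sum_{j<n}(1+\rho_j)$, then the entire singular orbit stays within distance $1$ of $\{z_0,\dots,z_n\}$. In particular, $\kappa\notin\I$.
\end{lem}

\begin{proof}
Let $D$ be the disk around $\kappa$ of radius $\exp(-\sum_{j<n}(1+\rho_j))$. Since $|\Ek'|\le e^{1+\rho_j}$ on $\D(z_j,1)$, we have $\Ek^j(D)\subset\D(z_j,1)$ for $j\le n$. Hence $\Ek^{n+1}(D)\subset\D(\kappa,e^{\re z_n+1})\subset D$.
\end{proof}

\section{Barriers in Parameter Space}

For $u>0$, the map $\zeta\mapsto-ue^\zeta$ has an attracting fixed point if $u<e$, a fixed point of multiplier $-1$ if $u=e$, and an attracting cycle of period two if $u>e$ \cite{BR}. We first show that this line of parameters is stable under perturbation. Let
\[ \Pi_L=\{\zeta:\dist(\zeta,(-\infty,0])<L\}. \]

\begin{lem}\label{lem:perturb}
There is a constant $L>0$ with the following property. To every univalent $\varphi:\Pi_L\to\C$ with $\varphi(0)=0$ and $\varphi'(0)=1$ one can assign a curve $\nu_\varphi:(0,\infty)\to\C\setminus\{0\}$, depending continuously on $\varphi$, such that:
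\begin{enumerate}
\item[(a)] $\nu_\varphi(u)=\varphi(-u)$ for $u\notin[2,3]$, and both of these points are within $1/10$ of $-u$ for $u\in[1,4]$;
\item[(b)] if $\lambda$ lies on $\nu_\varphi$, then the partially defined map $f(\zeta)=\varphi^{-1}(\lambda e^\zeta)$ has an attracting or parabolic cycle.
\end{enumerate}
\end{lem}

\begin{proof}
As $L\to\infty$, both $\varphi$ and $\varphi^{-1}$ tend to the identity on compact sets, uniformly in $\varphi$. Let $\mu(u)<0$ be defined by $\mu e^{-\mu}=-u$. For large $L$ and $u\in[2,3]$, there is a unique $\zeta\in\D(0,2)$ with $\varphi(\zeta)/\varphi'(\zeta)=\mu(u)$. Put $\lambda_\varphi(u)=\varphi(\zeta)e^{-\zeta}$. For this value of $\lambda$, the map $f$ fixes $\zeta$ with the real multiplier $\mu(u)$. Moreover, $\lambda_\varphi(u)\to-u$ as $L\to\infty$. Take a continuous function $\chi$ with values in $[0,1]$, supported in $[2,3]$ and equal to $1$ near $e$, and define
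\[ \nu_\varphi(u)=(1-\chi(u))\,\varphi(-u)+\chi(u)\,\lambda_\varphi(u). \]
Then (a) holds for large $L$.

We prove (b) first for $\lambda=\varphi(-u)$ with $u$ large. Assume $L\ge40$. On $(-\infty,0]$ we have $|\varphi''/\varphi'|\le4/L$, so $|\varphi'(-u)|\ge e^{-u/10}$ and $|\lambda|\le ue^{u/10}$. Put $r=e^{-u/2}$. If $u$ exceeds an absolute constant $u_0$, then
\[ |\lambda e^\zeta-\lambda|<e^{-u/10}/4\ \text{ on }\D(0,r),\qquad|\lambda e^\zeta|<r/8\ \text{ on }\D(-u,1). \]
By Koebe's theorem, $f$ maps $\D(0,r)$ into $\D(-u,1)$, and the latter into $\D(0,r/2)$. So $f$ has an attracting cycle.

If (b) fails for arbitrarily large $L$, we thus obtain counterexamples $f_n$ with $L_n\to\infty$ and $u_n\to u\in[0,u_0]$. They converge locally uniformly to $\zeta\mapsto-ue^\zeta$. If $u\ne e$, the limit has an attracting cycle, and so does $f_n$ for large $n$. Hence $u=e$, and $f_n$ has a fixed point near $-1$ whose multiplier $\mu_n$ is real, less than $-1$, and tends to $-1$.

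Consider the fixed points of $f_n^2$ in a small disk around $-1$. They are bounded in number, and simple because $f_n$ has no parabolic cycle. If $\omega$ runs over their multipliers, then $\sum1/(1-\omega)$ is the integral of $d\zeta/(2\pi i(\zeta-f_n^2(\zeta)))$ over the boundary of the disk, and so it is bounded (see \cite[\S12]{M}). The term $1/(1-\mu_n^2)$ tends to $-\infty$. Therefore some other term has real part greater than $1/2$, which means that $|\omega|<1$. This is a contradiction.
\end{proof}

We fix this $L$. For $k\ge1$, call $\kappa$ \emph{$k$-regular} if the branch $\psi$ of $\Ek^{-k}$ taking $z_k$ to $\kappa$ extends analytically to $z_k+\Pi_L$. The extension is automatically univalent. In this case we define curves
\[ \beta_j(u)=\Ek^j\bigl(\psi(z_k-u)\bigr)\qquad(u\ge0,\ 0\le j\le k). \]
Along a path of $k$-regular parameters, the map $\zeta\mapsto\psi(z_k+\zeta)$ varies continuously, because $\Ek^k$ has no critical points. Each $\beta_j$ with $j<k$ is a logarithm of $\beta_{j+1}-\kappa$. So $\re\beta_j(u)\to+\infty$ and $\im\beta_j(u)$ converges as $u\to\infty$, uniformly along the path. We normalize the continuous function $\arg(\beta_0(u)-\kappa)$ to tend to $0$ as $u\to\infty$, and set
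\[ \Theta_k(\kappa)=\max\bigl\{|\arg(\beta_0(u)-\kappa)|:\ |\beta_0(u)-\kappa|=e^{\re z_k}\bigr\}. \]

\begin{prop}\label{prop:barrier}
If $\kappa$ and $\kappa'$ are joined by a path of $k$-regular escaping parameters, then
\[ |\im z_k(\kappa)-\im z_k(\kappa')|\le\Theta_k(\kappa)+\Theta_k(\kappa')+9 . \]
\end{prop}

\begin{proof}
Parametrize the path by $\tau\in[0,1]$, starting at $\kappa$. For each parameter on it, write
\[ \psi(z_k+\zeta)-z_0=\psi'(z_k)\,\varphi(\zeta),\qquad\lambda=e^{z_k}/\psi'(z_k). \]
With $f$ as in Lemma \ref{lem:perturb}, the $(k+1)$-st iterate sends $z_k+\zeta$ to $z_k+f(\zeta)$. An escaping exponential map has no attracting or parabolic cycle, so $\lambda$ does not lie on $\nu_\varphi$.

Let $B_\tau(u)$ be the continuous logarithm of $\psi'(z_k)\nu_\varphi(u)$ whose imaginary part tends to $0$ as $u\to\infty$. Then $B_\tau(u)-z_k$ never belongs to $2\pi i\Z$. Its real part tends to $-\infty$ as $u\to0$ and to $+\infty$ as $u\to\infty$, uniformly in $\tau$. By Lemma \ref{lem:perturb}(a), we have $|\im B_\tau(u)|\le\Theta_k+1$ whenever $\re B_\tau(u)=\re z_k$.

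Suppose that the asserted inequality fails. After reversing the path if necessary, there is an integer $m$ with
\[ \im z_k(\kappa)-\Theta_k(\kappa)-1>2\pi m>\im z_k(\kappa')+\Theta_k(\kappa')+1 . \]
Consider the nonvanishing function $B_\tau(u)+2\pi im-z_k$ on $[0,1]\times[u_1,u_2]$, with $u_1$ small and $u_2$ large. It has negative real part for $u=u_1$ and positive real part for $u=u_2$. It omits the positive imaginary axis for $\tau=0$ and the negative imaginary axis for $\tau=1$. So the image of the boundary of the rectangle winds around $0$, which is impossible.
\end{proof}

\section{Location of the Singular Orbit}

We now compare the singular orbit of $\G(x)$ with the model orbit of $x$, with errors that are uniform over all of $X$.

\begin{lem}\label{lem:curv}
If $\kappa$ is $k$-regular, then $\Theta_k(\kappa)\le2^k\pi$.
\end{lem}

\begin{proof}
A regular analytic curve $\gamma$ avoiding $\kappa$ satisfies Radon's inequality
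\[ \int|d\arg(\gamma-\kappa)|\le\int|d\arg\gamma'|+\pi . \]
Indeed, put $v=\arg\gamma'-\arg(\gamma-\kappa)$ and $g(v)=\dist(v,2\pi\Z)$. Since $d\arg(\gamma-\kappa)$ has the sign of $\sin v$, we have $|d\arg(\gamma-\kappa)|=g'(v)\,d\arg\gamma'-d(g\circ v)$, and $0\le g\le\pi$.

Let $c_j=\int|d\arg\beta_j'|$. Then $c_k=0$, and $\beta_j'=\beta_{j+1}'/(\beta_{j+1}-\kappa)$ gives $c_j\le2c_{j+1}+\pi$. So $c_0+\pi\le2^k\pi$. Now apply Radon's inequality to $\beta_0$.
\end{proof}

\begin{thm}\label{thm:entries}
There is an absolute constant $C$ such that every escaping parameter $\kappa=\G(\s,t)$ satisfies $|\im z_k-2\pi s_k|\le C\,3^k$ for all $k\ge0$.
\end{thm}

\begin{proof}
Let $J_k$ be the interval of values taken by $\im z_k$ along $G_{\s}$. By \eqref{eq:tail} it contains a point within $\pi$ of $2\pi s_k$, so it suffices to bound its length $|J_k|$. We have $|J_0|\le2\pi$.

For $k\ge1$, remove from $J_k$ the closed $L$-neighborhoods of $J_0,\dots,J_{k-1}$. At most $k+1$ intervals remain. Any compact subinterval of one of them is the exact range of $\im z_k$ on some subarc of $G_{\s}$. On this subarc, $z_k+\Pi_L$ omits $z_0,\dots,z_{k-1}$, so the parameters are $k$-regular. By Proposition \ref{prop:barrier} and Lemma \ref{lem:curv},
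\[ |J_k|\le\sum_{j<k}\bigl(|J_j|+2L\bigr)+(k+1)(2^{k+1}\pi+9). \]
The bound $|J_k|\le C\,3^k$ follows by induction.
\end{proof}

For $x\in\Xb$, let $\Cl(x)\subset\C$ be the \emph{cluster set} of $\G$ at $x$. It consists of all limits of sequences $\G(x^i)$ with $x^i\in X$ and $x^i\to x$.

\begin{prop}\label{prop:shadow}
There is an absolute constant $C$ with the following property. Let $x=(\s,t)\in\Xb$, $\kappa\in\Cl(x)$ and $n\ge0$, and put $\eps_n=3^n+|\kappa|+\sum_{j<n}\rho_j$. Then $|\im z_n-2\pi s_n|\le C\,3^n$ and
\begin{align}
 |\rho_n-T_n|&\le C+\log\eps_n,\label{eq:shadow}\\
 \log\eps_n&\le Cn+\log\Bigl(1+|\kappa|+\sum_{j<n}T_j\Bigr),\label{eq:eps}\\
 |\kappa-(t+2\pi is_0)|&\le C+\log(1+|\kappa|).\label{eq:proper}
\end{align}
\end{prop}

\begin{proof}
The inequalities pass to limits, so we may assume that $x\in X$ and $\kappa=\G(x)$. The first one is Theorem \ref{thm:entries}. Lemma \ref{lem:left} gives $\re z_n\ge-\eps_n$.

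By \eqref{eq:tail}, the estimate \eqref{eq:shadow} holds for all large $n$ if $C\ge2$. We descend from $n+1$ to $n$, writing $C_1,C_2,\dots$ for absolute constants that do not depend on the constant $C$ in \eqref{eq:shadow}. Put $Z=T_{n+1}+2\pi is_{n+1}$. Since $\eps_{n+1}\le3\eps_n+\rho_n$, the bounds at time $n+1$ give
\[ |z_{n+1}-\kappa-Z|\le C+C_1\eps_n+C_1\rho_n . \]
Now $|z_{n+1}-\kappa|$ is within $1$ of $e^{\rho_n}$, and $F(T_n)/\sqrt2\le|Z|\le F(T_n)$ by \eqref{eq:model}. Using $C_1\rho_n\le e^{\rho_n}/2+C_2$, we obtain
\[ e^{\rho_n}\le2e^{T_n}+2C+C_3\eps_n,\qquad e^{T_n}\le3e^{\rho_n}+2C+C_3\eps_n . \]
Hence $e^{|\rho_n-T_n|}\le(2C+C_3+3)\eps_n$. This proves \eqref{eq:shadow}, provided that $C$ was chosen with $2C+C_3+3\le e^C$.

It follows that $\eps_{n+1}\le(C+4)\eps_n+T_n$, which gives \eqref{eq:eps}. Finally, $\re\kappa\ge-1$ by Lemma \ref{lem:left}. So \eqref{eq:proper} follows from the case $n=0$, after enlarging $C$.
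\end{proof}

\section{Topology of the Set of Escaping Parameters}

By \eqref{eq:proper}, we have $\G(x)\to\infty$ if and only if $x\to\infty$. By compactness, Theorem \ref{thm:main} therefore reduces to the following two statements for each $x^0\in X$:
\begin{enumerate}
\item[(i)] $\Cl(x^0)=\{\G(x^0)\}$;
\item[(ii)] if $x^*\in\Xb$ and $\G(x^0)\in\Cl(x^*)$, then $x^*=x^0$.
\end{enumerate}
Here (i) gives continuity of $\G$ at $x^0$, and (ii) gives continuity of $\G^{-1}$ at $\G(x^0)$.

Call $x=(\s,t)\in X$ \emph{rapid} if $s_n=O(T_n(x))$. By \eqref{eq:separate}, this is the case whenever $t>\ts$.

\begin{prop}\label{prop:rapid}
Statements {\rm(i)} and {\rm(ii)} hold if $x^0=(\s,t)$ is rapid.
\end{prop}

\begin{proof}
By \eqref{eq:model}, there is $c>0$ with $T_{n+1}\ge cF(T_n)$ for all large $n$, and this remains true when $t$ is increased. So, for each $v>0$,
\begin{equation}\label{eq:tower}
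 3^n+\sum_{j<n}T_j(\s,t')=o\bigl(T_n(\s,t')\bigr)\quad\text{uniformly for }t'\in[t,t+v].
\end{equation}

To prove (i), suppose that $(\s^i,t_i)\to x^0$ and $\G(\s^i,t_i)\to\kappa^*$. Fix a large $v$. After passing to a subsequence, the arcs $G_{\s^i}([t_i,t_i+v])$ converge in the Hausdorff metric to a continuum $\Gamma\ni\kappa^*$. Each point of $\Gamma$ belongs to $\Cl(\s,t')$ for some $t'\in[t,t+v]$. For such points, \eqref{eq:shadow}, \eqref{eq:eps} and \eqref{eq:tower} give $\re z_n/T_n(\s,t')\to1$ uniformly. Thus $\Gamma\subset\I_N$ for some $N$.

We have $(\s^i,t_i+v)\in Y_v$. If $v$ is large, then $|\G(\s^i,t_i+v)|\le2v$ by \eqref{eq:proper}, and $Q(2v)\le v$. By Proposition \ref{prop:dyn}, every limit $\kappa$ of these parameters satisfies $\g^\kappa(\s,t+v)=\kappa$. So $\Gamma$ contains $G_{\s}(t+v)$, and it lies on $G_{\s}$ by Proposition \ref{prop:par}(c). Write $\kappa^*=G_{\s}(t^*)$. Then $T_n(\s,t^*)/T_n(\s,t)\to1$ by \eqref{eq:tail}, and so $t^*=t$ by \eqref{eq:separate}.

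To prove (ii), let $\kappa=\G(x^0)\in\Cl(x^*)$, where $x^*=(\s^*,t^*)$. By \eqref{eq:tail} and \eqref{eq:tower}, we have $\eps_n=o(T_n(x^0))$. Proposition \ref{prop:shadow} gives $T_n(x^*)/T_n(x^0)\to1$ and $s_n^*-s_n=O(3^n)$. So $x^*$ belongs to $X$ and is rapid. By (i), $\G(x^*)=\kappa$, and hence $x^*=x^0$.
\end{proof}

The remaining points of $X$ are endpoints. They may escape arbitrarily slowly, so the errors in Proposition \ref{prop:shadow} can exceed the size of the orbit. For these points we apply Proposition \ref{prop:barrier} again, with a sharper local bound for $\Theta_k$.

\begin{prop}\label{prop:trap}
Suppose that $x^0=(\s,\ts)\in X$ is not rapid, and let $\kappa_0=\G(x^0)$. There is a closed disk $U$ around $\kappa_0$ with the following property. If $\Gamma$ is a Hausdorff limit of paths in $\I\cap U$ whose initial points tend to $\kappa_0$, then $\Gamma\subset G_{\s}([\ts,\infty))$.
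\end{prop}

\begin{proof}
Write $z_j^0=z_j(\kappa_0)$, $K=|\kappa_0|+1$ and $B=10K+40$. For all large $j$, we have $\re z_j^0\ge B+2$, and therefore $|\im z_j^0-2\pi s_j|<\pi/2$ by \eqref{eq:tail}. Since $\s$ is unbounded, we can choose $N\ge1$ such that these inequalities hold for $j\ge N$, and such that $|\im z_j^0-2\pi s_N|\ge3\pi/2$ for $j<N$. Choose $U$ so that $|z_j-z_j^0|\le1$ on $U$ for $0\le j\le N$.

For $\kappa\in U$, the strip $\{|\im z-2\pi s_N|<\pi\}$ contains $z_N$ and omits $z_0,\dots,z_{N-1}$. Let $\Psi$ be the branch of $\Ek^{-N}$ on this strip with $\Psi(z_N)=\kappa$. The function $q(z)=(\Psi(z)-\kappa)/(z-z_N)$ is continuous in $(\kappa,z)$ and does not vanish. As $\re z\to+\infty$, the point $\Psi(z)$ tends to $+\infty$ with bounded imaginary part, and $\Psi(z)=O(\log|z|)$. Normalize $\arg q$ to tend to $0$ there. By compactness, there is $C_0$ such that
\begin{equation}\label{eq:q}
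 |q(z)|+|\arg q(z)|\le C_0\qquad(\kappa\in U,\ \re z\ge0,\ |\im z-2\pi s_N|\le\pi/2).
\end{equation}

There are arbitrarily large $k$ with $T_k(x^0)\le|s_k|$. Fix a large such $k$, and put $H=2\pi|s_k|$ and $r=\sqrt H$. Then $H$ is large, $|\im z_k^0|\ge H-\pi$ and $|z_k^0|\le2H$. Define
\[ \Sigma(r)=\{w:\re w\ge-r,\ |\im w|\le r\},\qquad\Omega=\C\setminus\Sigma(r). \]

\claim{1}\emph{For $\kappa\in U$ and $N\le j<k$ there are branches $h_j:\Omega\to\{\re z\ge B\}$ of $\Ek^{-(k-j)}$, continuous in $\kappa$, with $h_j(z_k^0)=z_j^0$ when $\kappa=\kappa_0$. For $j\le k-2$ they satisfy:}
\begin{enumerate}
\item[(a)] $|\im h_j-2\pi s_j|<\pi/2$ \emph{and} $\re h_j\ge\re z_j^0-2$;
\item[(b)] $\re h_j(w)\le\re z_j^0+2$ \emph{if} $|w|\le3H$;
\item[(c)] $\re h_j(w')\ge\re h_j(w)-2$ \emph{if} $|w'|\ge|w|$.
\end{enumerate}

Let $h_{k-1}$ be the appropriate branch of $\log(w-\kappa)$. Its imaginary part ranges over an interval of length $2\pi$. Continue with $h_j=\operatorname{Log}(h_{j+1}-\kappa)+2\pi is_j$, using the principal logarithm. Suppose that $\re b\ge B$, $\re a\ge\frac13\re b$ and $|\im(a-b)|\le2\pi$. Then $|a|\ge|b|/3-2\pi$, and so
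\[ \log|a-\kappa|\ge\log|b-\kappa'|-2\qquad\text{whenever }|\kappa|,|\kappa'|\le K. \]
Apply this to the following three pairs $(a,b)$, under the conditions in (a), (b) and (c) respectively:
\[ (h_j(w),z_j^0),\qquad(z_j^0,h_j(w)),\qquad(h_j(w'),h_j(w)). \]
The hypotheses hold for $j=k-1$, because $|w|\ge\sqrt H$ on $\Omega$ and $H$ is large. At each level, the conclusion gives (a)--(c), and hence the hypotheses, at the next lower level. This proves Claim 1.

\claim{2}\emph{Suppose that $\kappa\in U$, that $w=z_k$ is not in the interior of $\Sigma(2r)$, and that $z_N=h_N(w)$. Then $\kappa$ is $k$-regular. If moreover $\re w\ge-2r$ and $|\im w|\le2H$, then $\Theta_k(\kappa)\le C_1+6r$, where $C_1$ is independent of $k$.}

\smallskip
We have $w+\Pi_L\subset\Omega$, and $\Psi\circ h_N$ is the required branch. Put $d_j(u)=h_j(w-u)-h_j(w)$, and let $A_j(u)$ be its continuous argument, normalized to tend to $0$ as $u\to\infty$. The function $\im d_{k-1}$ has constant sign, or else $d_{k-1}>0$. So $|A_{k-1}|\le\pi$. For $N\le j\le k-2$, the quotient $d_j/d_{j+1}$ is an average of $1/(z-\kappa)$ over a segment in $\{\re z\ge B\}$. Hence
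\begin{equation}\label{eq:step}
 |d_j|\le|d_{j+1}|/2,\qquad|A_j-A_{j+1}|\le\pi/2 .
\end{equation}

Let $u$ satisfy $|\beta_0(u)-\kappa|=e^{\re w}$. Then $|d_N(u)|\ge e^{\re w}/C_0$ by \eqref{eq:q}. Let $j\in[N,k-2]$ be minimal with $|d_j(u)|\ge10$, and put $j=k-1$ if there is no such index. We show that $|A_j(u)|\le\pi$.

We may assume $j\le k-2$. If $|w|\le3H$, then $\re h_j(w)\le\re z_j^0+2$ by (b). Otherwise $\re w\ge H$, so $j=N$, and the same inequality holds because $\kappa\in U$. By (a), it follows that $\re d_j(u)\ge-4$ and $|\im d_j(u)|<\pi$, and so $\re d_j(u)>9$. Now (c) forces $|w-u|>|w|$. By convexity, $|w-u'|\ge|w-u|$ for all $u'\ge u$, and (c) gives $\re d_j(u')>7$ for these $u'$. Thus $|A_j(u)|<\pi/2$.

By \eqref{eq:step} and the minimality of $j$, we have $j-N\le1+\log_2^+(10/|d_N(u)|)$. Therefore
\[ |\arg(\beta_0(u)-\kappa)|\le C_0+|A_N(u)|\le C_0+\pi+\tfrac\pi2(j-N)\le C_1+6r . \]
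This proves Claim 2.

\medskip
Now consider a path in $\I\cap U$ that starts sufficiently close to $\kappa_0$, depending on $k$. The identity $z_N=h_N(z_k)$ holds at its initial point, and it persists as long as $z_k\in\Omega$. Suppose that $z_k$ reaches $\Sigma(2r)$, and stop the path at the first such moment. Claim 2 applies at both ends, so Proposition \ref{prop:barrier} gives
\[ H-\pi-1-2r\le2C_1+12r+9 . \]
This is false for large $k$. So $z_k$ stays in $\Omega$, and Claim 1(a) shows that $\re z_j\ge\re z_j^0-2$ on the whole path for $N\le j\le k-2$.

Since $k$ can be arbitrarily large, this inequality holds on $\Gamma$ for all $j\ge N$. Hence $\Gamma$ is a connected subset of $\I_N$ containing $\kappa_0$, and Proposition \ref{prop:par}(c) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It remains to prove (i) and (ii) when $x^0=(\s,\ts)$ is not rapid. Let $\kappa_0$ and $U$ be as in Proposition \ref{prop:trap}. We pass to subsequences freely.

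For (ii), suppose that $(\s^i,t_i)\to x^*$ and $\G(\s^i,t_i)\to\kappa_0$. Follow $G_{\s^i}$ upwards from $t_i$ until it first meets $\partial U$, say at potential $t_i'$. By Proposition \ref{prop:trap}, $\G(\s^i,t_i')\to G_{\s}(t')$ for some $t'>\ts$. By Proposition \ref{prop:rapid}, $(\s^i,t_i')\to(\s,t')$. So $x^*=(\s,t^*)$ for some $t^*\ge\ts$. If $t^*>\ts$, then $x^*$ is rapid and $\kappa_0=\G(x^*)$, contrary to the injectivity of $\G$. Hence $x^*=x^0$.

For (i), let $(\s^i,t_i)\to x^0$. For each $t>\ts$, Proposition \ref{prop:rapid} gives $\G(\s^i,t)\to G_{\s}(t)$. Since $G_{\s}$ is continuous at $\ts$, we can choose $t_i'\ge t_i$ with $t_i'\to\ts$ and $\G(\s^i,t_i')\to\kappa_0$. Suppose that $\G(\s^i,t_i)$ stays outside some circle in $U$ centered at $\kappa_0$. Follow $G_{\s^i}$ downwards from $t_i'$ until it first meets this circle. By Proposition \ref{prop:trap}, the meeting points tend to $G_{\s}(t')$ for some $t'>\ts$. But this parameter belongs to $\Cl(x^0)$, which contradicts (ii) for the rapid point $(\s,t')$.
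\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Distinct addresses are separated by open and closed sets, which gives (a). Part (b) is statement (ii) with $x^*=(\s,\ts)$. Part (c) holds for the escaping endpoints of the model by a theorem of Alhabib and Rempe-Gillen \cite[Section 3]{AR}, and Theorem \ref{thm:main} transfers it to $\I$.
\end{proof}

\begin{remark}
A parameter ray crosses no separation line in the sense of \cite{RS2}, so its accumulation set lies in one extended fiber. By (b), it lies in one reduced fiber. It is also bounded, by \eqref{eq:proper}. So triviality of all fibers implies that all parameter rays land.
\end{remark}

\section{Landing of Parameter Rays}

For Theorem \ref{thm:landing} we need a bound on winding that is linear in the number of pullbacks.

\begin{lem}\label{lem:wind}
Let $R\ge1$ and $|\kappa|\le e^R$, and suppose that $\re z_j\le R$ for $0\le j\le n$. Let $\psi$ be a branch of $\Ek^{-n}$ on a half-strip $S=\{\re z\ge R+1,\ |\im z-y|\le\pi\}$. Then $\arg(\psi-\kappa)$ oscillates by at most $C(n+1)R$ on $S$, where $C$ is an absolute constant.
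\end{lem}

\begin{proof}
This is clear for $n=0$. In general, $\psi$ extends univalently to $\{\re z>R\}$ and omits $\kappa$ there. By \eqref{eq:koebe}, the oscillation is $O(R)$ on the part of $S$ where $\re z\le e^{R+1}+e^R$. Every branch of $\log(z-\kappa)$ maps the rest of $S$ into a half-strip of the same kind, so the claim follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:landing}]
If \eqref{eq:gap} fails, then summing the increments of $m_n$ gives $m_n=O(n^2\log(2+m_n))$, and so $s_n=O(n^2\log n)$. This justifies the remark in the statement.

Now assume \eqref{eq:gap}, and let $x=(\s,\ts)$. We must show that $\Cl(x)$ is a single point. By Theorem \ref{thm:main}, we may suppose that $\s$ is slow.

We first choose times $k\to\infty$ along which the quotient in \eqref{eq:gap} tends to infinity and $T_k(x)\le\pi|s_k|/2$. Start from a time at which the quotient is large, and put $a_n=T_n(x)+2\pi|s_n|$. As long as $T_n(x)>\pi|s_n|/2$, we have $T_n(x)>a_n/5$ and $a_{n+1}>F(a_n/5)$. Since $\s$ is slow, this cannot go on forever. Let $k$ be the first time at which it fails. If $k$ is later than the starting time, then $2\pi|s_k|\ge\frac45F(a_{k-1}/5)$, while $k$ and $m_k$ are at most $a_{k-1}$. So the quotient is again large at time $k$.

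By symmetry, we may assume that $s_k>0$. Put
\[ H=2\pi s_k,\qquad d=(H-2\pi m_k)/4,\qquad\eta=k\log H . \]
Then $\eta=o(d)$ and $T_k(x)\le H/4$. From now on $k$ is large, and implied constants do not depend on $k$. Define
\begin{align*}
 \Delta&=\{w:|\re w|<2H,\ |\im w-H|<d\},\\
 W&=\{\kappa:z_k\in\Delta\text{ and }|\im z_j|<H-2d\text{ for all }j<k\}.
\end{align*}
For any $\kappa$, write $M=\max(H,|z_0|,\dots,|z_k|)$ and $R=\log2M$. Then $\re z_j\le R$ for $j<k$.

\claim{1}\emph{Let $\kappa\in W$. Then $M\le5H$. Moreover, if $\beta_j^\pm(u)$ is the pullback of $z_k\pm u$ that starts at $z_j$, then $\arg(\beta_j^\pm-\kappa)$ oscillates by $O(\eta)$ for $0\le j\le k$. In particular, $\kappa$ is $k$-regular and $\Theta_k(\kappa)=O(\eta)$.}

\smallskip
The point $z_k$ is at distance greater than $d$ from all earlier points of the orbit. So Lemma \ref{lem:left} gives $\re z_j\ge-1-k(1+R)$ for $j<k$. Hence $M\le4H+O(k\log2M)$. As $\eta=o(H)$, this forces $M\le5H$.

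The branches $\psi_j$ of $\Ek^{-(k-j)}$ with $\psi_j(z_k)=z_j$ are univalent on $\{\im z>H-2d\}$. They omit $\kappa$ there, except that $\psi_0(z_k)=\kappa$. Put $u_1=e^{R+1}+2M=O(H)$. For $0<u\le1$, the oscillation is bounded by Koebe's distortion theorem. At the points $z_k\pm u+iy$ with $u\ge1$ and $y\ge0$, \eqref{eq:koebe} gives $|\psi_j'/(\psi_j-\kappa)|\le8/(1+y)$. Integrating along a path that goes up to $y=u_1$, across and down again, we see that the oscillation for $1\le u\le u_1$ is $O(\log H)$. For $u\ge u_1$, the curve $\beta_{k-1}^\pm$ lies in a half-strip as in Lemma \ref{lem:wind}, so the oscillation is $O(kR)=O(\eta)$. This proves Claim 1.

\medskip
Let $t'>\ts$ be the potential with $T_k(\s,t')=H$. Put $\kappa'=G_{\s}(t')$ and $x'=\F^k(\s,t')$. Then $x'\in Y_{H/2}$, so $\g^\kappa(x')$ is defined and within $\pi+2$ of $H+iH$ for $|\kappa|\le6H$.

Consider any point of $X$ whose address begins with $s_0\dots s_k$ and whose potential is at most $t'$. By \eqref{eq:model}, it has $T_k\le H$ and $T_j\le\log(1+2H)$ for $j<k$. So Proposition \ref{prop:shadow} shows that the corresponding parameter satisfies
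\begin{equation}\label{eq:real}
 |\kappa|=O(\log H),\qquad|\rho_j-T_j|=O(k+\log H)\quad(j\le k).
\end{equation}

\claim{2}\emph{We have $\kappa'\in W$. If $V$ is the component of $W$ containing $\kappa'$, then $z_k:V\to\Delta$ is a conformal isomorphism.}

\smallskip
For $\kappa'$, we have $z_k=\g^{\kappa'}(x')\in\Delta$, and \eqref{eq:real} gives $R=O(k+\log H)<H-3$. So the dynamic ray from $z_k$ to $\infty$ lies in the half-strip
\[ S=\{\re z\ge R+1,\ |\im z-H|\le\pi\}. \]
Along its pullback starting at $z_j$, the imaginary part tends to $2\pi s_j$. This imaginary part is the argument, measured from $\kappa'$, of the pullback starting at $z_{j+1}$. By Lemma \ref{lem:wind}, we get $|\im z_j-2\pi s_j|=O(kR)$ for $j<k$. Together with Lemma \ref{lem:left}, this gives $M\le4H+O(kR)$. As before, $M\le5H$ and $kR=O(\eta)$. Hence $\kappa'\in W$.

For $\kappa\in W$ and $j<k$, the function $\im\beta_j^+(u)$ converges as $u\to\infty$ to some $2\pi r_j$ with $r_j\in\Z$. The convergence is locally uniform in $\kappa$, so $r_j$ is constant on $V$.

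Suppose that $\kappa\in W$ satisfies $z_k=\g^\kappa(x')$. Then $\kappa=\G(x'')$ for some $x''$ with $\F^k(x'')=x'$. The dynamic ray and the horizontal half-line from $z_k$ both lie in $S$, so their pullbacks have the same limiting imaginary parts. Thus the address of $x''$ begins with $r_0\dots r_{k-1}$. Applying this to $\kappa'$ shows that $r_j=s_j$ on $V$. It then follows that $\kappa'$ is the only zero of $z_k(\kappa)-\g^\kappa(x')$ in $V$. This zero is simple, by Proposition \ref{prop:par}(a) and because $\Ek^k$ has no critical points.

By Claim 1, $V$ is bounded, and $|\im z_j-2\pi s_j|=O(\eta)$ on $V$ for $j<k$. In particular, $|\im z_j|\le H-3d$ there. So $z_k:V\to\Delta$ is proper. By Rouch\'e's theorem, its degree is the number of zeros just counted, which is one. This proves Claim 2.

\medskip
Now let $(\s^i,t_i)\to x$ with $(\s^i,t_i)\in X$. By Theorem \ref{thm:main}, $\G(\s^i,t')\to\kappa'$. For large $i$, follow $G_{\s^i}$ downwards from $t'$ to $t_i$. As long as this arc stays in $V$, Proposition \ref{prop:barrier} and Claim 1 give $|\im z_k-H|=O(\eta)$, and Lemma \ref{lem:left} gives $\re z_k\ge-O(\eta)$. Together with \eqref{eq:real}, this yields
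\[ |z_k-(T_k+iH)|=O(\eta),\qquad0\le T_k\le H . \]
So $z_k$ remains in a compact subset of $\Delta$, and the arc never leaves $V$. Consequently $\Cl(x)\subset V$, and $z_k(\Cl(x))$ lies within $O(\eta)$ of the point $w_0=T_k(x)+iH$.

On the lines $\im\kappa\in\pi+2\pi\Z$, all the points $z_j$ have the same imaginary part. Hence $V$ misses these lines and lies in a horizontal strip of height $2\pi$. Apply the Schwarz lemma to the inverse of $z_k$ on $\D(w_0,d)\subset\Delta$. It shows that $\Cl(x)$ has diameter $O(\eta/d)$, which tends to $0$ as $k\to\infty$. By \eqref{eq:proper}, $\G$ is bounded near $x$, so $\Cl(x)$ is a single point and $\G$ extends continuously to $x$.
\end{proof}

\end{document}
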